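\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lin}{\textnormal{\textsc{LinDeg}}}
\newcommand{\Aff}{\textnormal{\textsc{AffDeg}}}
\newcommand{\ksum}{\textnormal{$k$-\textsc{Sum}}}

\begin{document}

\title{On the hardness of testing general position\\ with small coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study two forms of the question whether a configuration is in general position. \textbf{Linear degeneracy:} does a given $D\times N$ integer matrix have $D$ linearly dependent columns? \textbf{Affine degeneracy:} do $D+1$ of $N$ given points of $\Z^D$ lie on a hyperplane? Both problems have been known to be NP-complete since the 1990s, but the known reductions use exponentially large numbers. We show that they are NP-complete in the strong sense, and in fact even if every coordinate is 0 or 1. We also show that affine degeneracy, parameterized by the dimension, is W[1]-hard in a grid of side $N^{1+\varepsilon}$, where the exponent is optimal up to $\varepsilon$. All reductions are deterministic. As consequences, every rational matroid has an iterated free coextension represented by a 0/1 matrix, and every simplicial polytope is a face figure of a simplicial 0/1-polytope.
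\end{abstract}

\section{Introduction}

Throughout the paper, linear dependence is meant over the rationals unless a prime is specified. We write $[n]=\{1,\dots,n\}$, and $\|A\|$ denotes the largest absolute value of an entry of the matrix or vector $A$. A $D\times N$ matrix with $D\le N$ is \textbf{degenerate} if some $D$ of its columns are linearly dependent. A non-degenerate matrix is also known as a full spark frame, an MDS matrix, or a representation of a uniform matroid. The \textbf{grid of side $g$} is the set $[\lfloor g\rfloor]^D$. For background on matroids and polytopes see \cite{oxley} and \cite{ziegler}.

We are interested in the following two decision problems.
\begin{itemize}
\item \textbf{Linear degeneracy} (denoted by \Lin): is a given $D\times N$ integer matrix degenerate?
\item \textbf{Affine degeneracy} (denoted by \Aff): given $N$ distinct points of $\Z^D$, is there a hyperplane containing $D+1$ of them?
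\end{itemize}

Khachiyan \cite{khachiyan} proved that \Lin\ is NP-complete. He encoded \textsc{Subset-Sum} by determinants of Vandermonde type. Similar encodings were used by Erickson \cite{erickson} for \Aff, and by Vardy \cite{vardy} over large finite fields. Bern\'ath and Kir\'aly \cite{bk} showed that one may require $N=2D+1$. Chistov, Fournier, Gurvits and Koiran \cite{cfgk} gave a different reduction, and Alexeev, Cahill and Mixon \cite{acm} gave a randomized one. Tillmann and Pfetsch \cite{tp} review these results from the viewpoint of compressed sensing.

The integer matrices in all these proofs have exponentially large entries. So the proofs do not exclude a pseudo-polynomial algorithm, such as the one \textsc{Subset-Sum} has, and they say nothing about 0/1 or $\pm1$ matrices. To our knowledge it has remained open whether \Lin\ and \Aff\ are NP-complete in the strong sense. There is a similar gap in small dimension: Erickson's reduction together with \cite{alw} shows that \Aff\ is W[1]-hard with parameter $D$, but only in a grid of side $N^{f(D)}$ with $f$ unbounded. We close both gaps. Table \ref{tab:main} lists the results.

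\begin{table}[!ht]
\begin{center}
\caption{DEGENERACY PROBLEMS (the parameter is $D$, and $\varepsilon>0$ is fixed)}
\label{tab:main}
\medskip
\begin{tabular}{|c|l|l|l|}
\hline
\textbf{Problem}&\textbf{Restriction}&\textbf{Status}&\textbf{Reference}\\ \hline\hline
\Lin & none & NP-complete & \cite{khachiyan}\\ \hline
\Lin & $N=2D+1$ & NP-complete & \cite{bk}\\ \hline
\Lin & entries 0/1, or entries $\pm1$ & NP-complete & Theorem \ref{thm:cube}\\ \hline
\Aff & points of $\{0,1\}^D$ & NP-complete & Theorem \ref{thm:cube}\\ \hline
\Lin & prescribed $N=N(D)$, and $\|A\|<8DN$ & NP-complete & Theorem \ref{thm:shape}\\ \hline
\Aff & grid of side $N^{1+\varepsilon}$ & NP-complete, W[1]-hard & Theorem \ref{thm:grid}\\ \hline
\Aff & grid of side $N^{1-\varepsilon}$ & FPT & Theorem \ref{thm:grid}\\ \hline
\end{tabular}
\end{center}
\end{table}

The name ``degeneracy testing'' is also used for deciding whether a polytope given by inequalities fails to be simple. That problem is known to be strongly NP-complete \cite{flm}. There a reduction has to control only the feasible bases, while in our problems a no-instance must have \emph{all} of its maximal minors nonzero.

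This is also why the usual way of removing large numbers fails here. One would replace a large coefficient by a chain of short equations, but a row with $D$ zeros makes the matrix degenerate at once. We therefore run a construction of this kind while prescribing the residue of every new vector modulo a prime power. The equations, which hold over $\Z$, preserve the dependencies of the original instance. The residues guarantee that no others appear. Certifying general position by a moment curve modulo a prime is an idea of Erd\H{o}s (see \cite{roth}), and Konyagin and Sudakov \cite{ks} combined it with a rescaling of the columns.

The reductions are given in Section \ref{sec:hard}. In Section \ref{sec:cons} we apply them to matroids, frames and polytopes.

\section{Hardness proofs}\label{sec:hard}

A dependent set can be verified by Gaussian elimination, so \Lin\ and \Aff\ belong to NP, and only hardness has to be proved below.

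\subsection{NP-completeness for the vertices of the cube}

We will reduce from the unrestricted problem.

\begin{thm}[Khachiyan \cite{khachiyan}]\label{thm:kh}
Problem \Lin\ is NP-complete if the entries are written in binary.
\end{thm}

Two matrices of full row rank with the same number of columns are \textbf{dual} if the kernel of one is the row space of the other. We identify columns with their indices. The following is standard (see \cite[Chapter 2]{oxley}).
\begin{quote}
$(*)$ If $A$ and $G$ are dual, then a set of columns spans the column space of $A$ if and only if its complement is independent in $G$. In particular, $A$ is degenerate if and only if $G$ is.
\end{quote}
Our main tool says that after adding polynomially many vectors in free position to a configuration, its linear dependencies have a basis of 0/1 vectors.

\begin{thm}\label{thm:lift}
Let $W$ be an $m\times n$ integer matrix whose first $m\ge1$ columns are the unit vectors $e_1,\dots,e_m$. In polynomial time we can compute a number $L\ge m+2$, an $m\times(n+L)$ integer matrix $G=(W\,|\,Y)$, and a 0/1 matrix $A$ such that
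\begin{itemize}
\item[(i)] a set of at most $m$ columns of $G$ is independent if and only if its part in $W$ is independent;
\item[(ii)] $A$ is dual to $G$, and one row of $A$ is the all-one vector.
\end{itemize}
\end{thm}

\begin{proof}
We begin with the parameters. Let $\omega=\|W\|$. For an integer $h\ge2$ let $L=(m+1)(2mh+1)$, let $p$ be the smallest prime greater than $L$ (so $p\le 2L$), let
\[
T=p\cdot m!\,\omega^mL^{m^2}+1,
\]
and let $Q$ be the smallest power of $p$ greater than $m!\,(TL)^{m^2}$. Then $\log Q=O(m^3\log\omega+m^4\log L)$, which grows only logarithmically with $h$. Fix the smallest $h$ for which $Q\le2^{h-2}$. We have $h=O(m^4\log(2m\omega))$, so all these numbers can be computed in polynomial time.

Let $J$ be the set of indices of the $L$ new columns, and let $z_j$ $(j\in J)$ be the vectors
\[
\bigl(1,\;T\nu,\;(T\nu)^2,\;\dots,\;(T\nu)^{m-1}\bigr)^{\top},\qquad \nu=1,\dots,L.
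\]
Since $T\equiv1\pmod p$ and $p>L$, any $m$ of them are independent modulo $p$. The first claim says that they are in free position with respect to $W$. It is a variant of the use of Vandermonde matrices in \cite{cfgk}.

\begin{cl}\label{cl:free}
Let an $m\times m$ matrix consist of some independent columns of $W$ and some of the vectors $z_j$, with distinct indices. Then its determinant is not divisible by $Q$.
\end{cl}

\begin{proof}
Let $X$ be the set of columns taken from $W$, and number the rows $0,\dots,m-1$. Regard $T$ as a variable for a moment. By Laplace expansion the determinant is
\[
\sum_{|I|=|X|}\pm\det W_{I,X}\cdot\det(\nu^i)_{i\notin I,\,\nu}\cdot T^{\sum_{i\notin I}i},
\]
where $I$ runs over sets of rows, and $\nu$ over the $m-|X|$ chosen values. The middle factor is never zero: by Descartes' rule of signs, a nonzero polynomial has fewer positive roots than terms. The sets $I$ with $\det W_{I,X}\ne0$ are the bases of a matroid on the rows. The weights $0,\dots,m-1$ are distinct, so exactly one of these bases minimizes $\sum_{i\in I}i$. Hence the determinant is a nonzero polynomial in $T$.

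Its coefficients are integers of absolute value at most $m!\,\omega^mL^{m^2}$. A positive integer root would divide the lowest nonzero coefficient, so our value of $T$ is not a root. For this value the determinant has absolute value at most $m!\,(TL)^{m^2}<Q$, and the claim follows.
\end{proof}

Partition $J$ into $2mh+1$ \textbf{blocks} of size $m+1$. They are denoted by $B_{i,t,c}$, where $i\in[m]$, $0\le t<h$ and $c\in\{1,2\}$, and by $B_*$. In each block we call one index \textbf{special} and the other $m$ indices \textbf{ordinary}. We assign a vector $s(B)\in\Z^m$ to every block $B$. Let
\[
s(B_{i,t,c})=-(-2)^te_i,
\]
and choose $s(B_*)$ so that the vectors $s(B)$ and the columns of $W$ together sum to zero.

\begin{cl}\label{cl:block}
In polynomial time we can find vectors $y_j\in\Z^m$ and integers $\lambda_j$ not divisible by $p$ $(j\in J)$ such that $y_j\equiv\lambda_jz_j\pmod Q$ for all $j$, $\|y_j\|<Q$ for ordinary $j$, and $\sum_{j\in B}y_j=s(B)$ for every block $B$.
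\end{cl}

\begin{proof}
Take a block $B$ with special index $j_0$. The vectors $z_j$ with ordinary $j\in B$ form a matrix that is invertible modulo $p$, hence modulo $Q$. So we can write $s(B)\equiv\sum\sigma_jz_j$ and $z_{j_0}\equiv\sum\rho_jz_j$ modulo $Q$, summing over the ordinary indices of $B$. No $\rho_j$ is divisible by $p$, since otherwise $m$ of our vectors would be dependent modulo $p$.

For an integer $\tau$ put $\lambda_{j_0}=\tau$, and $\lambda_j=\sigma_j-\tau\rho_j$ for ordinary $j$. Then $\sum_{j\in B}\lambda_jz_j\equiv s(B)\pmod Q$. Each of the $m+1$ coefficients vanishes modulo $p$ for exactly one residue class of $\tau$. As $p\ge m+2$, some $\tau\in\{0,\dots,m+1\}$ avoids all these classes. For ordinary $j$ let $y_j$ be $\lambda_jz_j$ with its entries reduced to $\{0,\dots,Q-1\}$. Let $y_{j_0}$ be $s(B)$ minus the sum of these $m$ vectors. Then $y_{j_0}\equiv\lambda_{j_0}z_{j_0}\pmod Q$ as well.
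\end{proof}

Let $Y$ have the columns $y_j$. To prove (i), take at most $m$ columns of $G$ whose part in $W$ is independent, and extend them to $m$ columns from $Y$. Modulo $Q$, their determinant is a unit times the determinant in Claim \ref{cl:free}, so it is nonzero. The other direction of (i) is obvious.

For the construction of $A$ we use expansions in base $-2$. Every integer $a$ with $|a|\le2^{h-2}$ can be written as $\sum_{t<h}\delta_t(-2)^t$ with $\delta_t\in\{0,1\}$. Indeed, for $h=2$ we only need $-1=1+(-2)$. For $h>2$ let $\delta_0$ be the parity of $a$, and apply induction to $(\delta_0-a)/2$, whose absolute value is at most $2^{h-3}$.

The rows of $A$ are the characteristic vectors of the following sets of columns.
\begin{itemize}
\item[(a)] The set $\{i\}\cup B_{i,0,c}$, for all $i$ and $c$.
\item[(b)] The set $B_{i,t,c}\cup B_{i,t-1,1}\cup B_{i,t-1,2}$, for all $i$, $c$ and $1\le t<h$.
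\item[(c)] One set for each index $j$ that is ordinary or satisfies $m<j\le n$. The entries of column $j$ of $G$ have absolute value less than $Q$, so its $i$th entry can be written as $\sum_{t<h}\delta_{i,t}(-2)^t$. Choose $c$ so that $j$ lies in none of the blocks $B_{i,t,c}$. The set consists of $j$ and of all the blocks $B_{i,t,c}$ with $\delta_{i,t}=1$.
\item[(d)] The set of all columns.
\end{itemize}

\begin{cl}
The matrix $A$ is dual to $G$.
\end{cl}

\begin{proof}
By the choice of the vectors $s(B)$, the columns of $G$ sum to zero on each of the above sets. Thus the row space of $G$, which has dimension $m$, lies in the kernel of $A$.

Now suppose that $Ax=0$ and $x_1=\dots=x_m=0$. By (a), (b) and induction on $t$, the entries of $x$ sum to zero on every block $B_{i,t,c}$. By (c), $x$ vanishes on $[n]$ and on all ordinary indices. Hence it vanishes on the special index of every $B_{i,t,c}$, and by (d) also on that of $B_*$. So $x=0$. This shows that the kernel of $A$ has dimension at most $m$, and therefore it equals the row space of $G$.

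Finally, there are $2mh+1$ rows of types (a), (b) and (d), and $m(2mh+1)+n-m$ rows of type (c). This is $n+L-m$ rows in total, so $A$ has full row rank.
\end{proof}

Row (d) is the all-one vector, so (ii) holds too.
\end{proof}

Theorem \ref{thm:lift} will be applied as follows. Let $V$ be a rational $d\times n$ matrix of rank $d<n$, and let $m=n-d$. Compute a matrix dual to $V$. After permuting the columns of both matrices and performing row operations, this dual starts with the identity matrix. Multiply each of its remaining columns by a positive integer to clear the denominators, and divide the corresponding column of $V$ by the same number. We get an integer matrix $W$ dual to the rescaled $V$. We call the matrix $A$ obtained from $W$ by Theorem \ref{thm:lift} the \textbf{0/1 lift} of $V$. Its size is $(d+L)\times(n+L)$.

The columns of $A$ are pairwise different. Indeed, by (i) a nonzero vector in the row space of $G$ has at most $m-1$ zeros in $J$. So every nonzero vector in the kernel of $A$ has at least $L-m+1\ge3$ nonzero entries.

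\begin{thm}\label{thm:cube}
Problem \Lin\ is NP-complete for 0/1 matrices, and also for $\pm1$ matrices. Problem \Aff\ is NP-complete for subsets of $\{0,1\}^D$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:kh} it suffices to reduce from \Lin. Let $V$ be a $d\times n$ instance. We may assume that $V$ has rank $d<n$, since otherwise its rank gives the answer. Let $A$ be the 0/1 lift of $V$. By $(*)$ and Theorem \ref{thm:lift}(i), the matrices $V$, $W$, $G$ and $A$ are either all degenerate or all non-degenerate. This settles the 0/1 case.

For the $\pm1$ case keep the all-one row $\mathbf 1$ of $A$, and replace every other row $a$ by $2a-\mathbf 1$. The row space does not change. For \Aff, delete the all-one row. The columns become distinct vertices of the cube of dimension $d+L-1$, and $d+L$ of them lie on a hyperplane exactly when the corresponding columns of $A$ are dependent.
\end{proof}

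The matrices in this proof are almost square, as $N-D=m\le\sqrt D$. We do not know whether the 0/1 case stays NP-complete for $N\ge(1+c)D$ with some constant $c>0$. With polynomially bounded entries, however, we can prescribe the shape, as we show next.

\subsection{Hardness proofs based on the Vandermonde alternant}

Here we start from the following problem.

\begin{prob}[\ksum]
Given positive integers $a_1,\dots,a_n,b$ and $k\le n$, is there a $k$-element set $I\subseteq[n]$ with $\sum_{i\in I}a_i=b$?
\end{prob}

We assume $n\ge2$. This problem is NP-complete if $k$ is part of the input (see \cite[Section 4]{bk}). Abboud, Lewi and Williams \cite{alw} proved that it is W[1]-hard, with parameter $k$, to decide whether $k$ of $n$ given integers in $[-n^{2k},n^{2k}]$ sum to zero. Adding $n^{2k}+1$ to each number shows that \ksum\ is W[1]-hard even if $a_1,\dots,a_n,b\le n^{2k+2}$.

For $d\ge2$ let
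\[
\gamma_{d,\beta}(x)=(1,\;x,\;\dots,\;x^{d-2},\;x^d-\beta x^{d-1})^\top .
\]
Over any commutative ring we have
\begin{equation}\label{eq:alt}
\det\bigl(\gamma_{d,\beta}(x_1),\dots,\gamma_{d,\beta}(x_d)\bigr)=(x_1+\dots+x_d-\beta)\prod_{i<j}(x_j-x_i).
\end{equation}
To see this, subtract $\prod_i(x-x_i)$ from the last entry of $\gamma_{d,\beta}(x)$, which leaves the matrix unchanged, and use Vandermonde's formula. This classical identity underlies the reductions in \cite{khachiyan,erickson,vardy,bk}. We use it twice: over $\Z$ to encode the instance, and modulo a small prime, in a higher dimension, to control the other minors.

For an instance of \ksum\ put
\[
d=k+1,\qquad r=dn+1,\qquad M=d\cdot\max\{a_1,\dots,a_n,b\}+1 .
\]

\begin{lem}\label{lem:digits}
Let an instance of \ksum\ and integers $R,H\ge2$ and $N$ be given, and let $D=dH$. Suppose that
\begin{equation}\label{eq:cond}
N\ge D+r\qquad\text{and}\qquad R^H\ge(8DNM)^{d+1}.
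\end{equation}
In time polynomial in $N$, $\log M$ and $\log R$ we can compute a $D\times N$ integer matrix $Y$ with $\|Y\|<4DNR$ that is degenerate if and only if the instance has a solution. Moreover, the columns of $Y$ are nonzero, and any $D+1$ of them are affinely independent.
\end{lem}

\begin{proof}
First we fix the sum of the indices of a solution. Put $a_j=M$ for $n<j<r$.

\begin{cl}\label{cl:index}
The instance has a solution if and only if some $d$-element set $X\subseteq[r-1]$ satisfies $\sum_{j\in X}j=r$ and $\sum_{j\in X}a_j=b+M$.
\end{cl}

\begin{proof}
If $I$ is a solution, then $j=r-\sum_{i\in I}i$ satisfies $n<j<r$, and $X=I\cup\{j\}$ works. Conversely, any $d$ of $a_1,\dots,a_n$ sum to less than $M$, and $M<b+M<2M$. So $X$ contains exactly one index greater than $n$, and its other indices form a solution.
\end{proof}

Let $p$ be a prime with $2DN<p\le4DN$, and let $c=D-d$. The columns of $Y$ will be indexed by
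\[
E=K\cup[N-c],\qquad\text{where}\quad K=\{-r,-r-1,\dots,-r-c+1\}.
\]
The set $E$ contains $[r-1]$. Its elements have absolute value at most $N$, so they are distinct and nonzero modulo $p$. Let $\beta=r+\sum_{j\in K}j$.

\begin{cl}\label{cl:modp}
Let $S\subseteq E$ have $D$ elements. If the vectors $\gamma_{D,\beta}(j)$ $(j\in S)$ are dependent modulo $p$, then $S=K\cup X$, where $X\subseteq[r-1]$, $|X|=d$ and $\sum_{j\in X}j=r$.
\end{cl}

\begin{proof}
By \eqref{eq:alt}, $p$ divides the number
\[
\sum_{j\in S}j-\beta=\sum_{j\in S\setminus K}j+\sum_{j\in K\setminus S}|j|-r .
\]
It lies between $-r$ and $2DN$, so it is zero. The two sums on the right have only positive terms, and the first has at least $d\ge2$ of them. Hence every term is less than $r$, which gives $K\subseteq S$ and $S\setminus K\subseteq[r-1]$.
\end{proof}

Index the coordinates of $\Z^D$ by the pairs $(i,t)$ with $i\in[d]$ and $0\le t<H$. Let $\Phi$ be the $d\times D$ integer matrix with $\Phi e_{i,t}=R^te_i$. Thus $\Phi$ computes $d$ numbers from their digits in base $R$. It has rank $d$, both over $\Q$ and modulo $p$.

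\begin{cl}\label{cl:digit}
Let $w\in\Z^d$ and $u\in\F_p^D$ satisfy $\|w\|<R^H$ and $\Phi u\equiv w\pmod p$. Then we can find $y\in\Z^D$ with $\Phi y=w$, $y\equiv u\pmod p$ and $\|y\|<pR$.
\end{cl}

\begin{proof}
The digits of the entries of $w$, taken with the signs of these entries, give a vector $y'$ with $\Phi y'=w$ and $\|y'\|\le R-1$. The $D-d$ vectors $Re_{i,t}-e_{i,t+1}$ $(t\le H-2)$ are mapped to zero by $\Phi$ and are independent modulo $p$. So they span the kernel of $\Phi$ modulo $p$, and $u-y'$ is congruent to a combination of them with coefficients in $\{0,\dots,p-1\}$. The entries of this combination lie between $-(p-1)$ and $R(p-1)$. Adding it to $y'$ gives $y$.
\end{proof}

Next we choose the residues of the columns. Over $\F_p$, the entries of $\gamma_{D,\beta}(x)$ form a basis of the space of polynomials $\sum_{i\le D}f_ix^i$ with $f_{D-1}=-\beta f_D$. Let $P(x)=\prod_{j\in K}(x-j)$. By the choice of $\beta$, the $d$ entries of $P(x)\gamma_{d,r}(x)$ belong to this space, and they are linearly independent. So there is a $d\times D$ matrix $\Psi$ of rank $d$ over $\F_p$ with
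\[
\Psi\,\gamma_{D,\beta}(x)=P(x)\,\gamma_{d,r}(x).
\]
Both $\Phi$ and $\Psi$ have rank $d$ over $\F_p$, so we can compute an invertible matrix $U$ over $\F_p$ with $\Phi U=\Psi$. For $j\in E$ define
\[
u_j=j^{1-D}\,U\gamma_{D,\beta}(j)\in\F_p^D .
\]
Then $\Phi u_j\equiv\mu_j\gamma_{d,r}(j)$, where $\mu_j\in\{0,\dots,p-1\}$ is the residue of $j^{1-D}P(j)$. Note that $\mu_j=0$ exactly for $j\in K$.

For $j\in[r-1]$ define
\[
x_j=pa_j+j,\qquad w_j=\mu_j\,\gamma_{d,\beta_0}(x_j)\in\Z^d,\qquad\text{where}\quad\beta_0=p(b+M)+r .
\]
The numbers $x_j$ are distinct, and $w_j\equiv\Phi u_j\pmod p$. Since $0<x_j,\beta_0\le2pM$, we have $\|w_j\|<p(2pM)^d\le R^H$ by \eqref{eq:cond}. We now choose the columns $y_j\equiv u_j\pmod p$ of $Y$.
\begin{itemize}
\item For $j\in[r-1]$, Claim \ref{cl:digit} gives $y_j$ with $\Phi y_j=w_j$.
\item For $j\in K$, Claim \ref{cl:digit} gives $y_j$ with $\Phi y_j=0$.
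\item For $j\ge r$, we take $y_j$ with entries in $\{0,\dots,p-1\}$.
\end{itemize}
Thus $\|Y\|<pR\le4DNR$, and all steps can be carried out within the stated time.

The vectors $y_j$ $(j\in K)$ are independent even modulo $p$, because the first $c$ coordinates of the vectors $\gamma_{D,\beta}(j)$ form a Vandermonde matrix. Hence they form a basis of the kernel of $\Phi$ over $\Q$. Let $X\subseteq[r-1]$ have $d$ elements with sum $r$. It follows that the columns $K\cup X$ of $Y$ are dependent if and only if the vectors $w_j$ $(j\in X)$ are. By \eqref{eq:alt} this means $\sum_{j\in X}x_j=\beta_0$, that is, $\sum_{j\in X}a_j=b+M$. Every other set of $D$ columns is independent modulo $p$ by Claim \ref{cl:modp}, hence also over $\Q$. By Claim \ref{cl:index}, $Y$ is degenerate if and only if the instance has a solution.

The columns are nonzero because $u_j\ne0$. Finally, modulo $p$ the vector $(1,y_j)$ is a nonzero multiple of $(j^{D-1},U\gamma_{D,\beta}(j))$. The entries of $(x^{D-1},U\gamma_{D,\beta}(x))$ form a basis of all polynomials of degree at most $D$. So any $D+1$ of the vectors $(1,y_j)$ are independent.
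\end{proof}

\begin{thm}\label{thm:shape}
Fix $\delta>0$, and let $N(D)$ be an integer function, computable in time polynomial in $D$, with $D+D^\delta\le N(D)\le D^{1/\delta}$ for all large $D$. Then \Lin\ is NP-complete for $D\times N(D)$ matrices with entries of absolute value less than $8D\cdot N(D)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:digits} with $R=2$, $N=N(dH)$, and the smallest $H\ge2$ satisfying \eqref{eq:cond}. For large $H$, condition \eqref{eq:cond} holds once $H\ge r^{1/\delta}$ and $H\ge(d+1)\log_2\bigl(8M(dH)^{1+1/\delta}\bigr)$. So $H$ and $N$ are polynomial in the size of the instance of \ksum.
\end{proof}

\begin{thm}\label{thm:grid}
Fix $\varepsilon>0$. For $N$ points in the grid of side $N^{1+\varepsilon}$, Problem \Aff\ is NP-complete, and it is W[1]-hard with parameter $D$. For $N$ points in the grid of side $N^{1-\varepsilon}$, it is fixed-parameter tractable with parameter $D$.
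\end{thm}

\begin{proof}
Fix an integer $q\ge2/\varepsilon$. Given an instance of \ksum, let $\ell$ be the smallest integer with $M\le n^\ell$, and put
\[
H=(d+1)(q+\ell+1),\qquad D=dH,\qquad R=8D+r,\qquad N=R^q .
\]
These numbers are polynomial in the size of the instance. We have $N\ge D+r$ and $8DNM\le R^{1+q+\ell}$, so \eqref{eq:cond} holds.

Take the origin together with the columns of the matrix $Y$ from Lemma \ref{lem:digits}. These are $N+1$ distinct points. If $D+1$ of them lie on a hyperplane, then one of these is the origin. So such points exist if and only if $Y$ is degenerate. After a translation all the points lie in the grid of side $8DNR\le NR^2\le N^{1+\varepsilon}$. This proves NP-hardness. If $a_1,\dots,a_n,b\le n^{2k+2}$, then $\ell\le2k+4$ and $D=O(k^3)$, so the same reduction proves W[1]-hardness.

Now let $N$ points lie in the grid of side $N^{1-\varepsilon}$. If $N^\varepsilon>D$, then more than $D$ of them have the same first coordinate, and the answer is yes. Otherwise $N\le D^{1/\varepsilon}$, and we can examine all subsets in time depending only on $D$.
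\end{proof}

We do not know whether the dimension in this reduction can be made linear in $k$. Our proofs also leave open the status of \Lin\ over finite fields of polynomial size.

\section{Consequences for matroids, frames and polytopes}\label{sec:cons}

K\"uhne \cite{kuhne} proved that every matroid representable over $\Q$ is a minor of the matroid of a 0/1 matrix over $\Q$. Theorem \ref{thm:lift} shows that the larger matroid can be chosen as free as possible. Recall that a \textbf{free extension} adds an element in general position without changing the rank, and \textbf{free coextension} is the dual operation.

\begin{cor}
Given a rational $d\times n$ matrix of rank $d<n$, we can compute in polynomial time a 0/1 matrix that represents, over $\Q$, an iterated free coextension of its matroid.
\end{cor}

\begin{proof}
Take the 0/1 lift. By Theorem \ref{thm:lift}(i), the matroid of $G$ arises from that of $W$ by $L$ free extensions. Dual matrices represent dual matroids.
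\end{proof}

Next we turn to two problems that are equivalent to \Lin\ for matrices of a particular shape. Vectors $f_1,\dots,f_N\in\R^D$ allow \textbf{phase retrieval} if the numbers $|\langle f_j,x\rangle|$ determine every $x\in\R^D$ up to sign.

\begin{cor}
Even for integer vectors in $\R^D$ with entries of absolute value $O(D^2)$, it is coNP-complete to decide whether $2D-1$ given vectors allow phase retrieval, and it is NP-complete to decide whether the matroid of $2D+1$ given vectors has two disjoint circuits.
\end{cor}

\begin{proof}
Balan, Casazza and Edidin \cite{bce} showed that $2D-1$ vectors in $\R^D$ allow phase retrieval if and only if any $D$ of them are independent. As observed in \cite{bk}, $2D+1$ vectors contain two disjoint circuits if and only if some $D$ of them are dependent. (The smaller of two disjoint circuits has at most $D$ elements, and any $D+1$ vectors contain a circuit.) Apply Theorem \ref{thm:shape} with $N(D)=2D-1$ and $N(D)=2D+1$.
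\end{proof}

Our last application concerns \textbf{0/1-polytopes}, the convex hulls of sets of vertices of a cube. We say that $P$ is a \textbf{face figure} of $P'$ if the face lattice of $P$ is isomorphic to the lattice of those faces of $P'$ that contain some fixed face. Kaibel and Wolff \cite{kw} proved that every simple 0/1-polytope is a product of simplices. The simplicial ones turn out to be much richer.

\begin{thm}
Every simplicial polytope is a face figure of a simplicial 0/1-polytope. It is coNP-complete to decide whether a 0/1-polytope given by its vertices is simplicial.
\end{thm}

\begin{proof}
Let $P\subseteq\R^{d-1}$ be a full-dimensional polytope with rational vertices $v_1,\dots,v_n$, where $n>d$. Let $A$ be the 0/1 lift of the matrix with columns $(1,v_i)$, and let $m$, $W$ and $G$ be as in its construction. Deleting the all-one row of $A$, we get the vertices of a 0/1-polytope $P'$.

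\begin{cl}\label{cl:poly}
$P$ is a face figure of $P'$, and $P'$ is simplicial if and only if $P$ is.
\end{cl}

\begin{proof}
We use Gale duality (see \cite[Chapter 6]{ziegler}). The row space of $A$ consists of the value vectors of affine functions on the vertices of $P'$, and it is also the kernel of $G$. So the vertex sets of the faces of $P'$ are exactly the zero sets of the nonnegative vectors in the kernel of $G$. The same holds for $P$ and $W$, since the columns were only rescaled by positive numbers. The faces of $P'$ containing all $L$ new vertices thus correspond, preserving inclusion, to the faces of $P$. This proves the first statement.

The facets correspond to the minimal nonempty supports of nonnegative kernel vectors, and these supports are circuits. For both polytopes, the number of vertices exceeds the dimension by $m+1$. Hence a facet fails to be a simplex if and only if its circuit has at most $m$ elements. By Theorem \ref{thm:lift}(i), every circuit of $G$ with at most $m$ elements lies in $W$. This proves the second statement.
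\end{proof}

A simplex is a vertex figure of a 0/1 simplex. Any other simplicial polytope can be given rational vertices by a small perturbation, and then Claim \ref{cl:poly} applies.

The decision problem is in coNP, since a facet with too many vertices is a certificate. It is coNP-complete to decide whether a polytope given by rational inequalities is simple \cite{ckm,dyer} (see also \cite[Problem 6]{kp}). By linear programming we can find its affine hull and a relative interior point, and remove the redundant inequalities. This gives the vertices of a polar polytope $P$, which is simplicial if and only if the given polytope is simple. If $P$ is a simplex, the answer is yes. Otherwise we compute $P'$ in polynomial time, and Claim \ref{cl:poly} completes the reduction.
\end{proof}

\end{document}
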